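# Bunching of macrosteps in stagnant media at arbitrary wavelength and ratio of thermal conductivities

Claude

*Autonomous unpublished manuscript*

## Abstract

An equidistant train of macrosteps interacting through quasi-static volume diffusion of solute or of latent heat is considered. The risers are flat, and each step moves according to the supersaturation or undercooling at its foot. Potapenko found the stability of this train against period doubling at small slope of the face, for three ratios of the transport coefficients. Here all bunching modes are treated.

For growth from solution the dispersion relation is obtained exactly, at arbitrary slope, riser angle and kinetic coefficient. The train is unstable at every riser angle, including the angles below $\pi/3$ previously regarded as stable. Period doubling is the last mode to become unstable, and its exact threshold is expressed through a Legendre function. For growth from melt the small-slope dispersion relation is derived at any ratio of the conductivities. Without an imposed temperature gradient, a train with riser angle below $\pi/2$ is stable against all modes if and only if the crystal conducts heat at least as well as the melt. This proves Potapenko's conjecture and shows that its condition is sharp.

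## 1. Introduction

A face growing by layers can lose its flatness through bunching of steps. Long waves of the step density are described by continuum theories, which go back to the work of Chernov [1] and of Mullins and Sekerka [2]. Anisotropic kinetics and step flow were included in refs. [3,4]. These theories do not resolve individual steps, so they cannot show the effect of the riser shape or describe waves a few steps long. Dispersion relations for all wavelengths are known for steps fed by surface diffusion [5,6], and macrostep formation under surface diffusion has been studied more recently [7].

For volume diffusion, the work closest to ours is that of Potapenko [8]. We take from it the model and the use of a periodic Schwarz–Christoffel map. It treats the period-doubling mode for steps much lower than their spacing. This mode was found to decay at riser angles below $\pi/3$ for solution growth, below $\pi/2$ for equal conductivities of the melt and the crystal, $K_m=K_c$, and at all angles for $K_m=0$. Doubling was taken to be the most dangerous perturbation, and these ranges were given as the stability ranges of the train. Stability of nonoverhanging steps at all $K_m\le K_c$ was conjectured. A subsequent paper [9] considered a flowing solution, with the steps replaced by line sinks.

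In sections 3 and 4 we solve the linearized problem for solution growth exactly and show that the train is never stable. In section 5 we treat growth from melt at arbitrary $K_c/K_m$ and prove the conjecture.

## 2. Formulation of the diffusion problems

The steps are straight and parallel and move in the $x$ direction with velocity $V$. Their height is $H$, and the risers make the angle $\pi\alpha$ with the terraces, $0<\alpha<1$. We measure lengths in units of the horizontal period $\ell$ and time in units of $\ell/V$. The slope of the face is
$$p=H/\ell=\tan\varphi,\qquad 0<\varphi<\min(\pi\alpha,\pi/2).$$
In the plane $z=x+iy$ the feet of the steps lie at $B_n=nP$, where $P=1-ip$. The crystal lies below its surface $\Gamma$.

Let $L_v$ be the latent heat per unit volume. We write the undercooling as a constant plus $L_vV\ell\,U/(K_m+K_c)$. In the quasi-static approximation $U$ is continuous and is harmonic in both phases. The heat balance reads
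$$(1+\varepsilon)\,\partial_\perp U|_m-(1-\varepsilon)\,\partial_\perp U|_c=\begin{cases}2(V_n/V)\sin\pi\alpha&\text{on riser }n,\\0&\text{on terraces,}\end{cases}\qquad \varepsilon=\frac{K_m-K_c}{K_m+K_c}.\tag{1}$$
Here $V_n$ is the velocity of step $n$, and the normal points into the melt. Growth from solution is the case $\varepsilon=1$. The concentration is then a constant plus $\rho V\ell\,U/D$, where $\rho$ is the crystal density and $D$ the diffusivity.

One must also specify the fraction $(1+\chi)/2$ of the latent heat that is carried away through the melt. The far gradients in the two phases are proportional to $(1\pm\chi)/(1\pm\varepsilon)$. We say that no gradient is imposed when they are equal in magnitude, that is, when
$$\chi=\varepsilon.\tag{2}$$
All three cases of ref. [8] satisfy (2).

The velocity $V_n$ depends on the undercooling or concentration at $B_n$, with kinetic coefficient $\beta>0$. Let the steps be displaced by $\delta x_n\propto e^{ikn+\sigma t}$, with the field perturbation decaying away from the face. We exclude the rigid shift and put
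$$0<k<2\pi,\qquad \kappa=1-k/\pi.$$
Period doubling is $\kappa=0$, and long waves correspond to $\kappa\to\pm1$. The modes $k$ and $2\pi-k$ are complex conjugate.

The change of $U$ at the moving foot is
$$\delta U(B_n)=N\,\delta x_n-M\,\delta V_n/V.$$
The coefficient $N(k)$ describes displacement at fixed fluxes, and $M(k)$ describes a change of the fluxes at fixed geometry. Hence
$$\sigma=\frac{\mu N}{1+\mu M},\qquad \operatorname{Re}\sigma=\mu\,\frac{(1+\mu\operatorname{Re}M)\operatorname{Re}N+\mu\operatorname{Im}N\operatorname{Im}M}{|1+\mu M|^2},\tag{3}$$
where $\mu=\beta\rho\ell/D$ for a solution and $\mu=\beta L_v\ell/(K_m+K_c)$ for a melt. The train is called stable if $\operatorname{Re}\sigma<0$ for all $k$.

Sums over steps are taken symmetrically. We shall use the formula
$$\sum_n\frac{e^{ikn}}{t-\pi n}=\frac{e^{-i\kappa t}}{\sin t}.\tag{4}$$

## 3. Diffusion near a displaced step train

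Let $\varepsilon=1$. The upper half of the $w$-plane is mapped onto the solution by
$$\frac{dz}{dw}=\frac1{\pi\cos\varphi}\left[\frac{\sin(w+\gamma)}{\sin w}\right]^\alpha,\qquad \gamma=\frac{\varphi}{\alpha}\in(0,\pi).\tag{5}$$
Riser $n$ is the image of $(\pi n-\gamma,\pi n)$, and $B_n$ is the image of $\pi n$. The parameters in (5) are exact. Indeed, $dz/dw\to e^{-i\alpha\gamma}/(\pi\cos\varphi)$ as $w\to i\infty$, so a shift of $w$ by $\pi$ shifts $z$ by $P$. This fixes both the height and the terrace width.

When all $V_n=V$, condition (1) says that $\partial_\perp U=\partial_\perp x$ on the whole surface. Since $\partial_\perp\operatorname{Re}w=0$, the periodic field is
$$U=x-\pi^{-1}\operatorname{Re}w(z).\tag{6}$$
The same expression holds for a displaced train with unchanged fluxes, if $w$ is replaced by the map $w+\delta w$ of that train.

We parametrize riser $n$ by $w=\pi n-t$, $0<t<\gamma$, and put
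$$r(t)=\frac{\sin t}{\sin(\gamma-t)}.$$
This function increases from $0$ to $\infty$, and $|dz/dw|=r^{-\alpha}/(\pi\cos\varphi)$.

The new map must be real on the displaced surface. Therefore $\operatorname{Im}\delta w$ vanishes on the terraces and equals $-\delta x_n\sin\pi\alpha\,|dw/dz|$ on riser $n$. The Schwarz integral gives
$$\delta w(B_0)=\cos\varphi\,\sin\pi\alpha\sum_n\delta x_n\int_0^\gamma\frac{r^\alpha\,dt}{t-\pi n}.$$
This is the whole change of $w$ at the moving foot, because $dw/dz=0$ there. From (4) and (6) we obtain
$$N=1-\cos\varphi\,\frac{\sin\pi\alpha}{\pi}\int_0^\gamma\frac{e^{-i\kappa t}}{\sin t}\,r^\alpha\,dt.\tag{7}$$

The field of the additional fluxes is given by the Neumann function of the half-plane:
$$M=\frac{\sin\pi\alpha}{\pi\cos\varphi}\int_0^\gamma\mathcal G(t)\,r^{-\alpha}dt,\qquad \mathcal G(t)=\sum_{q\in k+2\pi\mathbb Z}\frac{e^{iqt/\pi}}{|q|}.\tag{8}$$
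Here $\mathcal G$ is the Fourier form of $-\pi^{-1}\sum_ne^{ikn}\ln|t-\pi n|$. Equations (3), (7) and (8) are the exact dispersion relation.

Two values of $N$ are available in closed form. We take $r$ as the variable in (7) and use $1+re^{i\gamma}=e^{it}\sin\gamma/\sin(\gamma-t)$. The integral becomes
$$\int_0^\infty\frac{r^{\alpha-1}e^{-i\kappa t}}{|1+re^{i\gamma}|}\,dr,\qquad t=\arg(1+re^{i\gamma}).\tag{9}$$
At $\kappa=1$ this is Euler's integral, equal to $\pi e^{-i\varphi}/\sin\pi\alpha$. At $\kappa=0$ it is the Mellin transform of $(1+2r\cos\gamma+r^2)^{-1/2}$, equal to $\pi\mathsf P_{-\alpha}(\cos\gamma)/\sin\pi\alpha$, where $\mathsf P$ is the Legendre function. Thus
$$N(k\to0)=\sin^2\varphi+i\sin\varphi\cos\varphi,\qquad N(\pi)=1-\cos\varphi\;\mathsf P_{-\alpha}(\cos\gamma).\tag{10}$$

## 4. Stability of the train for growth from solution

We first determine the signs of the terms in (3). Substitute $|q|^{-1}=(2/\pi)\int_0^\infty db/(q^2+b^2)$ into (8) and sum over $q$. For $0<x<1$ this gives
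$$\mathcal G(\pi x)=\frac1\pi\int_0^\infty\frac{\sinh b(1-x)+e^{ik}\sinh bx}{\cosh b-\cos k}\,\frac{db}{b}.\tag{11}$$
So $\operatorname{Im}M$ has the sign of $\sin k$, which is the sign of $\kappa$. By (7), $\operatorname{Im}N$ also has the sign of $\kappa$, since $|\kappa t|<\pi$.

The real part of the numerator in (11) is at least $\sinh b(1-x)-\sinh bx$. The integral of this difference over $(0,X)$ is positive for every $X\in(0,1)$. Hence $\int_0^T\operatorname{Re}\mathcal G\,dt>0$ for $0<T<\pi$. The weight $r^{-\alpha}$ in (8) decreases to zero, so integration by parts gives $\operatorname{Re}M>0$. We have shown that
$$\operatorname{Re}M>0,\qquad \operatorname{Im}N\,\operatorname{Im}M\ge0.\tag{12}$$
Consequently every mode with $\operatorname{Re}N>0$ grows, whatever the value of $\mu$.

For $0<t<\pi$, the function $\cos\kappa t$ decreases strictly with $|\kappa|$. It follows from (7) and (10) that $\operatorname{Re}N$ increases strictly with $|\kappa|$, from $N(\pi)$ to the positive value $\sin^2\varphi$. At $k=\pi$ both $N$ and $M$ are real, so $\sigma(\pi)$ has the sign of $N(\pi)$. This proves the first main result.

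*For growth from solution, the equidistant train is unstable at every slope, riser angle and kinetic coefficient. All modes in a band $0<k<k_0$ grow, where $k_0>0$ does not depend on $\mu$. The period-doubling mode grows if and only if*
$$\cos\varphi\;\mathsf P_{-\alpha}\!\left(\cos\frac{\varphi}{\alpha}\right)<1,\tag{13}$$
*and in that case every other mode grows too.*

In the kinetic regime $\mu\to0$ we have $\sigma\simeq\mu N$, so doubling has the smallest increment of all modes.

Inequality (13) can be analysed completely. Put $f(\gamma)=\mathsf P_{-\alpha}(\cos\gamma)$, which is positive by (9), and $Y=\ln(f\cos\alpha\gamma)$. Then (13) means $Y<0$, and $Y(0)=Y'(0)=0$. Legendre's equation $f''+f'\cot\gamma=\alpha(1-\alpha)f$ gives
$$\left(\frac{f\sin\gamma}{\cos\alpha\gamma}\,Y'\right)'=\frac{\alpha f\sin\gamma}{2\cos^3\alpha\gamma}\left[1-4\alpha+\frac{\sin(1-2\alpha)\gamma}{\sin\gamma}\right].\tag{14}$$
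For $\alpha\ge1/2$ the bracket is negative. For $\alpha<1/2$ it increases from $2-6\alpha$ to $+\infty$ on $(0,\pi)$, because $x\cot x$ decreases there. In the latter case (9) also shows that $Y\to+\infty$ as $\gamma\to\pi$. Integrating (14) twice, we find three cases.

- For $\alpha\le1/3$, the doubling mode decays at all slopes.
- For $1/3<\alpha<1/2$, there is exactly one critical angle $\varphi_c\in(0,\pi\alpha)$. The doubling mode grows for $\varphi<\varphi_c$ and decays for $\varphi>\varphi_c$.
- For $\alpha\ge1/2$, all modes grow at all slopes.

To compare with ref. [8], let $p\to0$ at fixed $\alpha$. The weight $\sin\pi\alpha\,r^\alpha/(\pi\sin t)$ in (7) has total mass $f=1+\alpha(1-\alpha)\gamma^2/4+O(\gamma^4)$. Its first two moments are $\alpha\gamma$ and $\alpha(1+\alpha)\gamma^2/2$, up to $O(\gamma^3)$. Therefore
$$N=i\kappa p+p^2\left[1-(1-\kappa^2)\frac{1+\alpha}{4\alpha}\right]+O(p^3).\tag{15}$$
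At $\kappa=0$ the bracket equals $(3\alpha-1)/4\alpha$, the factor found in ref. [8].

For a wavelength of $\Lambda=2\pi/k\ge2$ steps, the bracket is positive when $(\Lambda-1)/\Lambda^2<\alpha/(1+\alpha)$. The instability of gently sloping steps is therefore not confined to very long waves. For a $45^\circ$ riser at small slope, every wave of four or more steps grows.

## 5. Growth from melt

In this section $\alpha<1/2$, $\varepsilon\in[-1,1]$ and $\chi$ are fixed, and $p\to0$. We put $\lambda=\ln(1/p)$ and write $\tilde O(p^m)$ for $O(p^m)$ times a power of $\lambda$. Estimates are in the maximum norm and are uniform in $k$. Conformal mapping does not solve the two-phase problem, so we use the classical method of layer potentials.

### 5.1. Equation on the crystal surface

Let $\zeta=z/P=\xi+i\eta$, so that $x=\xi+p\eta$ and $y=\eta-p\xi$. The surface is a periodic graph with $0\le\eta\le p$. On the terraces $\eta=p\{\xi\}$ and $y=-p\lfloor\xi\rfloor$, where $\{\xi\}$ is the fractional part.

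The integration point is denoted by $z_1$, and $[f]=f(z_1)-f(z)$. Angle brackets denote the average over the riser whose foot is $B=0$. We call $f(\xi)$ *smooth* if $f(\xi+1)=e^{ik}f(\xi)$ and $f$ and its derivatives are bounded uniformly in $k$ and $p$.

On the $n$th period, the kernels estimated below have the form $c/n+O(n^{-2})$, multiplied by $1$ or $e^{ikn}$. Since $\sum_{n\ne0}e^{ikn}/n=i\pi\kappa$, the sums over distant periods are bounded uniformly in $k$.

Let $u=U|_\Gamma$. The function $(1\pm\varepsilon)U$ jumps by $2\varepsilon u$ across $\Gamma$, and the jump of its normal derivative is given by (1). It is therefore the sum of a single layer, a double layer and a linear function fixed by $\chi$. The mean of its two boundary values is $u$. With a suitable additive constant, the steady train thus satisfies
$$u=u_0+\chi p\eta+\varepsilon\mathcal Du,\tag{16}$$
$$u_0=\frac1\pi\int_{\rm riser}\ln|2\sin\pi[\zeta]|\,|dy_1|,\qquad \mathcal Df=\frac1\pi\int_\Gamma f(z_1)\,d\arg[z].$$
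The jump of the argument at $z_1=z$ is omitted, and at the corners $\mathcal Df$ is defined by continuity. We need four properties of this equation.

**(a) Invertibility.** Let $z$ lie in the period $|\xi|\le1/2$, which consists of three straight segments. The segment containing $z$ contributes nothing to $\mathcal D$. Each of the other two subtends an angle of at most $\pi\alpha$. The remaining periods contribute $O(p)$. Thus $\|\mathcal D\|\le2\alpha+O(p)<1$, and $(1-\varepsilon\mathcal D)^{-1}$ is uniformly bounded. The error of an approximate solution is therefore of the order of its residual.

**(b) Slowly varying factors.** We have $\mathcal D1=0$ and
$$|[\zeta]|\,|d\arg[z]|\le|d\eta_1|+\min(1,p/|[\xi]|)\,d\xi_1.$$
Hence, for smooth (or merely Lipschitz) $f$ and periodic $g$,
$$\mathcal D(fg)-f\,\mathcal Dg=O(p\lambda)\|g\|,\qquad \mathcal Df=O(p\lambda).\tag{17}$$

**(c) The first-order term.** Put $A=\arctan([\eta]/[\xi])$. Integration by parts gives $\mathcal Df=-\pi^{-1}\int Af'(\xi_1)\,d\xi_1$. We split $f'(\xi_1)=f'(\xi)+[f']$.

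For the first part we use $[\xi]\,dA+[\eta]\,d\ln|[\zeta]|=d\eta_1$ and $-d\eta_1=|dy_1|-p\,d\xi_1$. They give
$$\frac1\pi\int A\,d\xi_1=-\frac1\pi\int\ln|[\zeta]|\,d\eta_1=u_0+O(p^2).$$
In the second part we replace $A$ by $[\eta]/[\xi]$. The error is bounded by a multiple of $\int_0^\infty\min(p/s,\,p^3/s^3)\,s\,ds=O(p^2)$. Replacing $\eta_1$ by $p\{\xi_1\}$ costs another $O(p^2)$. Whenever $f'$ is smooth, we obtain
$$\mathcal Df=-f'u_0+\frac\eta\pi\int\frac{[f']}{[\xi]}\,d\xi_1-\frac p\pi\int\{\xi_1\}\frac{[f']}{[\xi]}\,d\xi_1+O(p^2).\tag{18}$$
Both integrals are smooth functions of $\xi$.

**(d) The field near a step.** For an isolated step of height $p$, the analogue of (16) is
$$u^s=u_0^s+\varepsilon\mathcal D^su^s,\qquad u_0^s=\frac1\pi\int_{\rm riser}\ln|[z]|\,|dy_1|.\tag{19}$$
The operator $\mathcal D^s$ has norm at most $2\alpha$ on continuous functions vanishing at infinity, and $\mathcal D^su_0^s$ is such a function. Hence $u^s=u_0^s+p\,\Omega(z/p)$, where $\Omega$ is independent of $p$ and vanishes at infinity. We define the scale-independent number
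$$\Delta(\alpha,\varepsilon)=\frac\pi p\left(u^s(B)-\langle u^s\rangle\right).\tag{20}$$

On the period $|\xi|\le1/2$, the difference $u_0-u_0^s$ and its gradient are $O(p)$. By (a) and (b), the function $u_0+p\,\Omega(z/p)$, continued periodically, satisfies (16) with residual $\tilde O(p^2)$. Setting $\bar u=\pi^{-1}\ln|2\sin\pi\xi|$, we conclude that $u=O(p\lambda)$ and
$$u(B)=-\frac p\pi\bigl(\lambda+O(1)\bigr),\qquad u(B)-\langle u\rangle=\frac{p\Delta}\pi+o(p),\qquad \int_0^1|u-p\bar u|\,d\xi=o(p).\tag{21}$$

At $\varepsilon=\pm1$ we have $u^s=\pm(x-w)+\text{const}$, where $w$ is the conformal coordinate of the conducting phase. On the surface $|dz/dw|=|1+p/(\pi\alpha w)|^{\pm\alpha}$. The riser average is a beta integral, and
$$\Delta(\alpha,\pm1)=\pm\frac\pi2\cot\pi\alpha\mp\frac{1\mp\alpha}{2\alpha}.\tag{22}$$

### 5.2. Dispersion relation at arbitrary $K_c/K_m$

We displace the points of $\Gamma$ horizontally by a smooth function $v(\xi)$ equal to $1$ for $|\xi|\le1/4$. Riser $n$ then moves by $e^{ikn}$, while the terraces slide along themselves. Let $a$ be the resulting change of $u$ at the moving point, at fixed fluxes, so that $N=a(B)$. Varying the layer representation gives
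$$(1-\varepsilon\mathcal D)a=\chi v\sin^2\varphi+h+\varepsilon j,\tag{23}$$
$$h=\frac1\pi\int_\Gamma[v]\operatorname{Re}\frac1{[z]}\,|dy_1|,\qquad j=\frac1\pi\int_\Gamma u(z_1)\,d\!\left([v]\operatorname{Im}\frac1{[z]}\right).$$

Introduce the smooth functions
$$F=\frac1\pi\sum_n\frac{e^{ikn}-v}{n-\xi},\qquad \tilde F=\frac1\pi\sum_n\frac{e^{ikn}-v}{(n-\xi)^2}.$$
By (4),
$$F=E+(v-1)\cot\pi\xi,\qquad E(\xi)=\frac{\cos\pi\xi-e^{-i\kappa\pi\xi}}{\sin\pi\xi}.$$
In particular,
$$F(0)=i\kappa,\qquad \tilde F(0)=F'(0)=-\frac\pi2(1-\kappa^2).\tag{24}$$
Since $\langle\xi_1\rangle=-\frac p2\cot\pi\alpha+O(p^2)$, Taylor expansion gives
$$h=pF+\tfrac12p^2\tilde F\cot\pi\alpha+O(p^3).\tag{25}$$

In $j$, the product $[v][y]$ vanishes for $|[\xi]|<1/8$. Elsewhere
$$[v]\operatorname{Im}(1/[z])=-Q\,[y]\,(1+O(p^2)),\qquad Q=[v]/[\xi]^2.$$
Taking the differential and using (21), we find
$$j=p\langle u\rangle\tilde F+\frac p\pi\int\bar u(\xi_1)\left(y+p\lfloor\xi_1\rfloor\right)\frac{\partial Q}{\partial\xi_1}\,d\xi_1+o(p^2).\tag{26}$$

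Now add $p\,\mathcal DF$, as given by (18), to (26). On the terraces, the sum of the three integral terms is $p^2$ times a function of $\xi$ alone. For $|\xi|<1/8$, this sum is $p^2$ times a regular function of $\xi$, plus a term proportional to $y$. The latter could change rapidly across the riser. After integration by parts, however, its coefficient is
$$\frac p\pi\,\mathrm{p.v.}\!\int\frac{[F]-[v]\cot\pi\xi_1}{[\xi]^2}\,d\xi_1=\frac p\pi\,\mathrm{p.v.}\!\int\frac{[E]}{[\xi]^2}\,d\xi_1=0.$$
To see that it vanishes, note that the last integrand has only simple real poles and is $O(|\xi_1|^{-2})$ away from the real axis. The principal value is the mean of the integrals along lines above and below the axis, and both lines can be moved to infinity. Consequently
$$j+p\,\mathcal DF=p\langle u\rangle\tilde F-pF'u_0+p^2R(\xi)+o(p^2),\tag{27}$$
where $R$ is smooth and does not depend on $\alpha$, $\varepsilon$, $\chi$ or $p$.

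By (16) and (17), $(1-\varepsilon\mathcal D)(F'u)=F'u_0+\tilde O(p^2)$. Together with (17), (25) and (27), this shows that the function
$$pF+p^2\left(\chi v+\tfrac12\tilde F\cot\pi\alpha+\varepsilon R\right)-\varepsilon p\left(F'u-\tilde F\langle u\rangle\right)$$
satisfies (23) with residual $o(p^2)$. Evaluating it at the foot with (21) and (24), we get
$$N=i\kappa p+p^2\left\{\chi-(1-\kappa^2)\left(\frac\pi4\cot\pi\alpha-\frac{\varepsilon\Delta}2\right)+\varepsilon R(0)\right\}+o(p^2).$$
At $\varepsilon=\chi=1$ this must coincide with (15). Using (22), we find $R(0)=-(1-\kappa^2)/2$, which is independent of $\alpha$ as required. Therefore
$$N=i\kappa p+p^2\left\{\chi-(1-\kappa^2)\Theta\right\}+o(p^2),\qquad \Theta=\frac\pi4\cot\pi\alpha+\frac\varepsilon2(1-\Delta).\tag{28}$$
At $\kappa=0$ and $\chi=\varepsilon$, the braces equal $-\frac\pi4\cot\pi\alpha$ for $\varepsilon=0$ and $-(3\alpha+1)/4\alpha$ for $\varepsilon=-1$. These agree with the other two cases of ref. [8], which were not used in the derivation.

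It remains to estimate $M$. We have $M=m(B)$, where $(1-\varepsilon\mathcal D)m=m_0$ and
$$m_0=\int_{\rm riser}\sum_q\frac{e^{-iq[\xi]-|q|\,|[\eta]|}}{|q|}\,|dy_1|=-vu_0+pG+O(p^2),\qquad G=\mathcal G(\pi\xi)+v\bar u.$$
The logarithmic singularities cancel in $G$. By (4), $G'$ is smooth and $G'(0)=i\kappa$. Also,
$$G(0)=\sum_{n\ge0}\left(\frac1{2\pi n+k}+\frac1{2\pi(n+1)-k}-\frac1{\pi(n+1)}\right)>0.$$

Separating the contribution of the risers gives $\mathcal D(vu)-v\,\mathcal Du=-p\langle u\rangle F+O(p^2)$. With (17) and (18), this shows that
$$-vu+pG-\varepsilon p\left(G'u-F\langle u\rangle\right)$$
solves the equation for $m$ with residual $O(p^2)$. At the foot, the last term is $O(p^2)$ by (21). Hence
$$\operatorname{Re}M=p\left(\lambda/\pi+G(0)+O(1)\right),\qquad \operatorname{Im}M=O(p^2).\tag{29}$$

It follows that $\operatorname{Im}N\operatorname{Im}M/\operatorname{Re}M=O(p^2/\lambda)$, and (3) becomes
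$$\operatorname{Re}\sigma=\frac{\mu p^2}{1+\mu\operatorname{Re}M}\left\{\kappa^2\chi+(1-\kappa^2)(\chi-\Theta)+o(1)\right\},\tag{30}$$
uniformly in $k$ and $\mu$. At small slope the train is thus stable for $\chi<\min(0,\Theta)$ and unstable for $\chi>\min(0,\Theta)$. From now on we put $\chi=\varepsilon$.

### 5.3. $K_c<K_m$

Here $\varepsilon>0$, and the braces in (30) are positive for $|\kappa|$ near $1$. The train is unstable.

### 5.4. $K_c>K_m$

Here $\varepsilon<0$. By (30), the train is stable provided that
$$\varepsilon-\Theta=\frac\varepsilon2(1+\Delta)-\frac\pi4\cot\pi\alpha<0.\tag{31}$$
We prove the sufficient bound $\Delta\ge-1/4$ by means of Dirichlet's principle.

Consider an isolated step whose riser has unit length, and put $K=1\pm\varepsilon$ in the two phases. Let $\nu_1$ be the uniform probability measure on the riser. Let $\nu_2$ be the probability measure on the upper terrace proportional to the angle subtended at $B$. Define $U_i$ and $I_{ij}$ by
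$$\nabla\!\cdot(K\nabla U_i)=2\pi\nu_i,\qquad U_i=\ln|z|+o(1)\ \text{ at infinity},\qquad I_{ij}=\int U_i\,d\nu_j.$$
The boundary values of $U_i$ solve (19) with $u_0^s$ replaced by $\int\ln|[z]|\,d\nu_i$. In particular, $\Delta=U_1(B)-I_{11}$.

Let $z$ tend to $B$ along the riser in this equation. The single layer tends to $-1$. The lower terrace contributes $\alpha U_1(B)$ to $\mathcal D^sU_1$, and the upper terrace contributes $-\alpha I_{12}$. Thus
$$(1+|\varepsilon|\alpha)\,\Delta=-1-I_{11}+|\varepsilon|\alpha\,(I_{12}-I_{11}).\tag{32}$$
Green's formula gives $I_{12}=I_{21}$ and
$$2I_{12}-I_{11}-I_{22}=\frac1{2\pi}\int K\,|\nabla(U_1-U_2)|^2\,dx\,dy\ge0.\tag{33}$$
It also shows that $I_{ii}$ is the minimum, over functions $\Phi=\ln|z|+o(1)$, of
$$\lim_{L\to\infty}\left(\frac1{2\pi}\int_{|z|<L}K|\nabla\Phi|^2\,dx\,dy+2\int\Phi\,d\nu_i-\ln L\right).$$
This functional is affine in $\varepsilon$, so $I_{ii}$ is a concave function of $\varepsilon$.

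A half-turn about the middle of the riser preserves $\nu_1$ and interchanges the phases. Hence $I_{11}$ is even in $\varepsilon$, and its maximum is at $\varepsilon=0$:
$$I_{11}\le\int_0^1\!\!\int_0^1\ln|s-s_1|\,ds\,ds_1=-\tfrac32.\tag{34}$$

By concavity, it is enough to bound $I_{22}$ from below at $\varepsilon=0$ and $\varepsilon=-1$. In both cases
$$I_{22}=\iint\ln|\tau-\tau_1|\,d\nu_2\,d\nu_2.$$
For $\varepsilon=0$, $\tau$ is the distance $s$ from the top of the riser. For $\varepsilon=-1$, it is the corresponding distance in the conformal coordinate of the crystal, so that
$$\frac{ds}{d\tau}=\left(1+\frac{\sin\pi\alpha}{\pi\alpha\tau}\right)^\alpha.$$
Since $|z|\ge1$ on the upper terrace, $d\nu_2/ds=\sin\pi\alpha/(\pi\alpha|z|^2)\le1$. In both cases, therefore, $d\nu_2/d\tau\le(1+1/\tau)^{1/2}$.

A $\tau$-interval of length $l$ then has measure at most $\min\bigl(1,2\sqrt{l(1+l)}\bigr)\le\sqrt{5l}$. The set $|\tau-\tau_1|<b$ thus has measure at most $\sqrt{10b}$, and
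$$I_{22}\ge\int_0^1\ln\frac{t^2}{10}\,dt=-2-\ln10>-\tfrac92.\tag{35}$$

Substituting (33)–(35) into (32), we obtain
$$(1+|\varepsilon|\alpha)\,\Delta\ \ge\ -1-I_{11}+\tfrac12|\varepsilon|\alpha\,(I_{22}-I_{11})\ \ge\ \tfrac12-\tfrac32|\varepsilon|\alpha\ \ge\ -\tfrac14.$$
Thus $\Delta\ge-1/4$, inequality (31) holds, and all modes decay.

### 5.5. $K_c=K_m$

Now $\Theta=\frac\pi4\cot\pi\alpha>0$. For any fixed $k_1>0$, equation (30) gives decay on $k_1\le k\le\pi$ at small $p$. Its leading term vanishes as $k\to0$, so long waves need a finer estimate.

At $\varepsilon=0$ we have exactly $N=h(B)$ and $M=m_0(B)$. Formula (4) gives
$$\operatorname{Re}N=p\left\langle\operatorname{Re}\frac{\cos\kappa\pi\zeta-\cos\pi\zeta}{P\sin\pi\zeta}\right\rangle=\frac{pk}{1+p^2}\bigl(\langle\xi\rangle-p\langle\eta\rangle+O(kp)\bigr),$$
$$\operatorname{Im}N=p\left\langle\operatorname{Re}\frac{\sin\kappa\pi\zeta}{P\sin\pi\zeta}\right\rangle=\frac p{1+p^2}\bigl(1+O(k)\bigr),$$
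$$\operatorname{Im}M=-p\left\langle\operatorname{Re}\int_0^\zeta\frac{\sin\kappa\pi t}{\sin\pi t}\,dt\right\rangle=-p\bigl(\langle\xi\rangle+O(kp)\bigr).$$
By (29), $\operatorname{Re}M=p\,(1/k+\lambda/\pi+O(1))$. The leading terms in $\operatorname{Re}(N\overline M)$ cancel, leaving
$$\frac{1+p^2}{p^2}\operatorname{Re}(N\overline M)=-p\langle\eta\rangle-\frac{kp\lambda}{2\pi}\bigl(\cot\pi\alpha+O(k)+O(1/\lambda)\bigr).\tag{36}$$
Since $\langle\eta\rangle>0$, both (36) and $\operatorname{Re}N$ are negative for $k\le k_1$, if $k_1$ and $p$ are small enough. The numerator in (3) equals $\operatorname{Re}N+\mu\operatorname{Re}(N\overline M)$, so these modes decay as well.

Sections 5.3–5.5 prove the second main result.

*Fix a riser angle below $\pi/2$ and the ratio of the conductivities, and let no gradient be imposed. There is $p_0>0$ such that, for all slopes $p<p_0$ and all kinetic coefficients, the equidistant train is stable against every bunching mode if and only if $K_m\le K_c$.*

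## 6. Summary and conclusion

For growth from solution, the dispersion relation (3), (7), (8) is exact within the model. The period-doubling increment of ref. [8] is recovered at small slope, but it does not decide the stability of the train. The angle $\pi/3$, and its finite-slope form (13), separates trains in which some modes grow from trains in which all modes grow. The longest growing waves represent the Mullins–Sekerka instability [2], which in a macrostep train can extend down to a few step spacings.

As noted in ref. [8], passing from growth to dissolution changes the sign of the increment. Hence (13) is the exact condition for a dissolving train to be stable against all modes.

For growth from melt, the conjecture of ref. [8] holds in the small-slope regime in which it was made. It holds for all wavelengths, and the condition $K_m\le K_c$ cannot be weakened. When a gradient is imposed, the criterion is $\chi<\min(0,\Theta)$, apart from the borderline case. The riser shape enters it only through the single-step number $\Theta$.

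The analysis is linear and quasi-static, and the risers are assumed to keep their shape. It does not include the stabilization by nonstationary diffusion [4] or the effect of solution flow [9]. The two-phase problem at finite slope is not solved here.

## References

[1] A. A. Chernov, Usp. Fiz. Nauk 73 (1961) 277.

[2] W. W. Mullins and R. F. Sekerka, J. Appl. Phys. 35 (1964) 444.

[3] S. R. Coriell and R. F. Sekerka, J. Crystal Growth 34 (1976) 157.

[4] A. A. Chernov, S. R. Coriell and B. T. Murray, J. Crystal Growth 132 (1993) 405.

[5] F. Liu and H. Metiu, Stability and kinetics of step motion on crystal surfaces, arXiv:cond-mat/9312003.

[6] L. Guin, M. E. Jabbour and N. Triantafyllidis, J. Mech. Phys. Solids 156 (2021) 104574.

[7] S. Krukowski, K. Sakowski, P. Strak, P. Kempisty, J. Piechota and I. Grzegory, Macrosteps dynamics and the growth of crystals and epitaxial layers, arXiv:2203.11825.

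[8] S. Yu. Potapenko, Kinetics of macrosteps under diffusion and thermal interactions in stagnant media, arXiv preprint (January 1994).

[9] S. Yu. Potapenko, Morphological instability of steps during crystal growth from solution flow, arXiv:cond-mat/9512040.
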